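\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\eu}{\mathrm e}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Structured Robust Submodular Maximization:\\ Guarantees Independent of the Number of Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust submodular maximization asks for a feasible set that is good for $k$ monotone submodular functions at once. The problem is inapproximable unless the constraint is relaxed. For a matroid constraint, Torrico et al.\ showed how to reach a $1-\epsilon$ fraction of the optimum with a union of about $\ln(k/\epsilon)$ independent sets.

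In this work, we remove the dependence on $k$. Let $\Delta\le k$ be the largest total contribution of a single element to the objectives, each measured as a fraction of the optimum and capped at one. For arbitrary matroids and arbitrary monotone submodular functions, we give a polynomial time algorithm that uses $(1+o(1))\ln\Delta+O(\ln(2/\epsilon))$ independent sets. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, this is optimal up to a constant factor in both parameters, and the coefficient of $\ln\Delta$ is exactly optimal. The main tool is a constructive Lov\'asz Local Lemma whose output is a union of few independent sets of a given matroid.
\end{abstract}

\section{Introduction}

Many subset selection problems have several objectives that must be served together. In sensor placement, for example, each region or measured quantity has its own submodular function, and a placement is judged by the worst of them \citep{krause}. No meaningful approximation is possible with feasible sets alone, so one studies bi-criteria algorithms. For matroid constraints, \citet{torrico} measure infeasibility by the number $\ell$ of independent sets needed to cover the solution. Their main theorem gives a $1-\epsilon$ fraction of the optimum with $\ell=\ln(k/\epsilon)+O(1)$, where $k$ is the number of objectives.

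This guarantee weakens as the instance grows, even if the objectives barely interact. Our main contribution is an algorithm whose guarantee depends only on how much one element can contribute to all the objectives together. We call this quantity the \emph{overlap} $\Delta$ and define it in \eqref{eq:overlap}. It never exceeds $k$, and it is much smaller in several natural cases:
\begin{enumerate}
\item \emph{Local objectives.} If each sensor is informative about at most $s$ regions, then $\Delta\le s$, however large the monitored area is.
\item \emph{Allocation.} If the elements are pairs (agent, good) and each objective is the utility of one agent, then $\Delta=1$ for any number of agents and any matroid on the pairs.
\item \emph{Small contributions.} If no element is worth more than a $\theta$ fraction of the optimum to any objective, then $\Delta\le\max\{1,\theta k\}$, even when every element affects every objective.
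\end{enumerate}

\subsection{Problem Formulation}

Let $\M=(V,\I)$ be a matroid on $n$ elements with rank function $r$. Let $f_1,\dots,f_k:2^V\to\RR_+$ be monotone submodular functions with $f_i(\emptyset)=0$. We access them through an independence oracle and value oracles. We write $f(e)=f(\{e\})$ and $f_A(e)=f(A+e)-f(A)$, and $c(A)=\sum_{e\in A}c_e$ for a vector $c$. Let $\OPT=\max_{A\in\I}\min_{i\in[k]}f_i(A)$, which we assume is positive. The goal is to find $S=S_1\cup\dots\cup S_\ell$, with $S_1,\dots,S_\ell\in\I$ and $\ell$ small, such that
\begin{equation}\label{eq:goal}
\min_{i\in[k]}f_i(S)\ge(1-\epsilon)\cdot\OPT.
\end{equation}
The overlap of the instance is
\begin{equation}\label{eq:overlap}
\Delta:=\max\Big\{1,\ \max_{e\in V}\sum_{i\in[k]}\min\Big\{1,\frac{f_i(e)}{\OPT}\Big\}\Big\}.
\end{equation}

A set $W$ in a matroid is \emph{$m$-sparse} if $|A|\le m\cdot r(A)$ for all $A\subseteq W$, where $m\ge1$ is real. We denote by $W_p$ the random subset of $W$ that contains each element independently with probability $p$. \emph{With high probability} means that the failure probability can be made $2^{-s}$, for any $s$, at the cost of a factor $\mathrm{poly}(s)$ in the running time.

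\subsection{Our Results and Contributions}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$, there is a randomized algorithm that runs in time polynomial in $n$, $k$ and $1/\epsilon$ and, with high probability, returns $S^{\alg}=S_1\cup\dots\cup S_\ell$ with $S_1,\dots,S_\ell\in\I$ such that
\[\min_{i\in[k]}f_i(S^{\alg})\ge(1-\epsilon)\cdot\OPT\]
and
\[\ell\le\ln\Delta+O\Big((\ln\Delta)^{2/3}\big(\ln\tfrac2\epsilon\big)^{1/3}+\ln\tfrac2\epsilon\Big).\]
In particular, $\ell=O(\ln(2\Delta/\epsilon))$, independently of $k$, $n$ and the rank of $\M$.
\end{theorem}

For fixed $\epsilon$, this replaces the bound $\ln k+O(1)$ of \citet{torrico} by $(1+o(1))\ln\Delta+O(1)$. Section~\ref{sec:hardness} shows that $\ell\ge(1-o(1))\ln(\Delta/\epsilon)$ is necessary. We do not obtain the best coefficient of $\ln(1/\epsilon)$, and our constants and running time are large. The earlier bound can therefore be smaller when $\Delta$ is close to $k$ or $\epsilon$ is very small. Running both algorithms gives the better of the two.

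The improvement does not follow from a better analysis of the extended greedy algorithm of \citet{torrico}. Take $2^h$ machines and, for each $j\in[h]$, a class of $2^{h-j}$ jobs that can run on machines $1,\dots,2^{h-j+1}$. The elements are the allowed pairs (job, machine), an independent set uses each machine at most once, and $f_i$ indicates whether job $i$ is assigned. Placing each class on the upper half of its machines shows that $\OPT=\Delta=1$. In round $j$, however, the greedy algorithm may place class $j$ on the lower half of its machines, which blocks all later classes. It then needs $h=\log_2(k+1)$ rounds.

We instead round a fractional solution. To avoid a union bound over the $k$ objectives, we prove a version of the Lov\'asz Local Lemma that also enforces the exponentially many rank constraints of a matroid.

\begin{theorem}\label{thm:lll}
Let $W$ be an $m$-sparse set of $N$ elements in a matroid, let $0<p\le1$, and let $0<\lambda\le\min\{1/m,1/500\}$. Let $B_1,\dots,B_K$ be events concerning a set $X\subseteq W$. Assume that $B_j$ depends only on $X\cap U_j$ for a nonempty set $U_j\subseteq W$, and has probability $p_j$ when $X=W_p$. If
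\begin{equation}\label{eq:lll}
\sum_{j:\,e\in U_j}p_j\exp(2\lambda|U_j|)\le\frac\lambda2\qquad\text{for all }e\in W,
\end{equation}
then some $X\subseteq W$ avoids all the events and is a union of
\[\ell=\Big\lceil pm+\sqrt{8pm\ln(1/\lambda)}+4\ln(1/\lambda)\Big\rceil\]
independent sets. Algorithm~\ref{alg:resample} finds such a set. However its steps are chosen, it makes $s$ or more steps with probability at most $2\eu^{2N}2^{-s}$.
\end{theorem}

A submodular function may depend on all the elements, so Theorem~\ref{thm:lll} does not apply to the objectives directly. We bound each objective from below by one of small total sensitivity (Lemma~\ref{lem:minorant}), and we extend Theorem~\ref{thm:lll} to such functions (Lemma~\ref{lem:lipschitz}). Theorem~\ref{thm:lll} is proved in Section~\ref{sec:lll} and Theorem~\ref{thm:main} in Section~\ref{sec:offline}. Section~\ref{sec:extensions} treats knapsack constraints and multiple matroids.

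\subsection{Related Work}

The closest work is that of \citet{torrico}, which extends the bi-criteria result of \citet{krause} from a cardinality constraint to matroids. To our knowledge, its bound was the best known for general matroids when $k$ is part of the input. We borrow from it the truncation of the objectives and the search for $\OPT$. For constant $k$, \citet{cvz} give a $(1-1/\eu-\epsilon)$-approximation with no violation, and our fractional solution comes from their multi-objective continuous greedy algorithm. \citet{udwani} treats a cardinality budget that is large compared with $k$. \citet{fk} study bi-criteria trade-offs for one objective, and \citet{bck} study a constant number of submodular covering constraints with a linear cost.

Bounds in terms of sparsity are known when the resource is a single linear cost. They go back to \citet{wolsey}. \citet{chs} obtain bounds logarithmic in the largest column sum of a covering integer program. \citet{cqz} cover a $1-1/\eu-\epsilon$ fraction of each submodular constraint at $O(\epsilon^{-1}\log s)$ times the optimal cost, when each element affects at most $s$ constraints. With a single cost, rare failures can be repaired and paid for on average. In a matroid, the repairs may all fall in one flat of small rank.

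For a general matroid and linear constraints of column sparsity $s$, rounding to a basis gives additive error $O(s)$ \citep{kls,blrt} or $O(\sqrt s\log n)$ \citep{bn}. Concentration bounds for dependent rounding \citep{cvz,aampz} handle submodular functions, but a union bound then costs a factor logarithmic in their number. For partition matroids and linear constraints, the Local Lemma avoids this loss \citep{llrs,hs}. General matroids cannot be reduced to partition matroids with constant loss \citep{lmp,akko}.

Our proofs use several earlier ideas. The resampling algorithm and its table of random bits are due to \citet{mt}, and counting executions layer by layer follows \citet{ks}. Our chain of flats resembles the levels in matroid push-relabel algorithms \citep{fm} and the chains of \citet{fsz}. Thinning a fractional solution by repeated use of the Local Lemma appears in \citet{llrs} and \citet{feige}. The new ingredients are the matroid resampling step with its counting argument, and the reduction from submodular objectives to local events.

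\section{Resampling under a Matroid Constraint}\label{sec:lll}

In this section, we prove Theorem~\ref{thm:lll}.

\subsection{Background}

For $c\in\RR_+^W$, a function $\phi:2^W\to\RR$ is \emph{$c$-Lipschitz} if $|\phi(A+e)-\phi(A)|\le c_e$ for all $A$ and $e$. We use the following standard results.

\begin{fact}[\citealp{edmonds}]\label{fact:edmonds}
Given a set $X$ in a matroid and an integer $\ell\ge1$, one can in polynomial time either partition $X$ into $\ell$ independent sets or find $A\subseteq X$ with $|A|>\ell\cdot r(A)$.
\end{fact}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $Z$ is a sum of independent $[0,1]$-valued variables and $\EE[Z]\le\mu<a$, then $\Pr[Z\ge a]\le\exp(-(a-\mu)^2/(a+\mu))$.
\end{fact}

\begin{fact}[\citealp{mcdiarmid}]\label{fact:mcd}
If $\phi$ is $c$-Lipschitz and $d>0$, then $\phi(W_p)$ exceeds its mean by $d$ or more with probability at most $\exp(-2d^2/\sum_ec_e^2)$. The same bound holds for the lower tail.
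\end{fact}

\subsection{Resampling Algorithm and Analysis}

We restrict the matroid to $W$ and write $\cl$ for its closure operator. Since $W$ is $m$-sparse, it has no loops. To \emph{resample} a set means to decide afresh for each of its elements, independently with probability $p$, whether it belongs to $X$.

Algorithm~\ref{alg:resample} maintains a chain of flats $W=F_0\supseteq F_1\supseteq\cdots$. When a rank constraint is violated, it resamples elements from only one level of the chain. This restriction keeps the number of possible executions small.

\begin{algorithm}[ht]
\caption{Matroid Resampling}\label{alg:resample}
\begin{algorithmic}[1]
\Require $W$, $p$, $\ell$ and events $B_1,\dots,B_K$ as in Theorem~\ref{thm:lll}.
\Ensure a union $X$ of $\ell$ independent sets that avoids all the events.
\State Sample $X\gets W_p$. Set $F_0\gets W$ and $F_h\gets\emptyset$ for $h\ge1$.
\While{one of the two steps below applies, choose one and}
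\State \textbf{Local step}, if some $B_j$ holds: resample $U_j$.
\State \textbf{Matroid step}, if some $A\subseteq X$ has $|A|>\ell\cdot r(A)$:
\State \quad Let $A_h=A\cap(F_{h-1}\setminus F_h)$ for $h\ge1$.
\State \quad Choose $h$ with $|A_h|>\ell\cdot\big(r(F_h\cup A_h)-r(F_h)\big)$.
\State \quad Resample $G=\cl(F_h\cup A_h)\setminus F_h$ and set $F_h\gets F_h\cup G$.
\EndWhile
\end{algorithmic}
\end{algorithm}

The set $A$ is found by Fact~\ref{fact:edmonds}. A suitable $h$ exists because the sets $A_h$ partition $A$ and, by submodularity of $r$,
\[\sum_{h\ge1}\big(r(F_h\cup A_h)-r(F_h)\big)\le\sum_{h\ge1}\big(r(A\cap F_{h-1})-r(A\cap F_h)\big)=r(A).\]
The flats remain nested because $F_h\cup A_h$ lies in the flat $F_{h-1}$.

Consider a matroid step that raises the rank of $F_h$ by $\rho$. We have $\rho\ge1$, since $A_h$ is nonempty and disjoint from the flat $F_h$. Choose $b_1,\dots,b_\rho\in A_h$ that extend a basis of $F_h$ to a basis of $F_h\cup A_h$, and split $G$ into the $\rho$ \emph{pieces}
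\[\cl(F_h\cup\{b_1,\dots,b_u\})\setminus\cl(F_h\cup\{b_1,\dots,b_{u-1}\}),\qquad u\in[\rho].\]
The $u$-th piece has \emph{level} $h$ and \emph{pivot} $b_u$. An \emph{execution} is any finite sequence of valid steps from the start of the algorithm. Its \emph{layout} is the unordered collection of its pieces, each labeled with its level.

Suppose an execution has $R$ pieces and ends with flats $F_h$ of ranks $r_h$. The pieces of level $h$ partition $F_h$, and their pivots form a basis of $F_h$. Hence
\begin{equation}\label{eq:volume}
\sum_{h\ge1}r_h=R\qquad\text{and}\qquad\sum_{\text{pieces }P}|P|=\sum_{h\ge1}|F_h|\le mR.
\end{equation}
The next lemma shows that each piece multiplies the number of layouts by a factor that does not depend on $N$.

\begin{lemma}\label{lem:layouts}
There are at most $\eu^N(2\eu^2m^2)^R$ layouts with $R$ pieces.
\end{lemma}

\begin{proof}
We first show that the pieces of level $h$ are determined by the unordered set $T$ of their pivots together with the size $s_b$ of the piece of each pivot $b$. The set $T$ determines $F_h=\cl(T)$. Each $e\in F_h$ is spanned by a unique minimal nonempty set $C_e\subseteq T$, and $e$ lies in the piece of the element of $C_e$ that became a pivot last.

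Consider two orders of $T$ that give the same sizes. Let $\beta(e)$ and $\beta'(e)$ be the last elements of $C_e$ in the two orders, and let $\sigma(b)$ be the position of $b$ in the first order. Then $\sigma(\beta'(e))\le\sigma(\beta(e))$ for every $e$, while
\[\sum_{e\in F_h}\sigma(\beta'(e))=\sum_{b\in T}s_b\,\sigma(b)=\sum_{e\in F_h}\sigma(\beta(e)).\]
Therefore $\beta'=\beta$, and the two orders give the same pieces.

We now count. There are at most $2^R$ choices for the nonzero ranks $r_1,r_2,\dots$, since they sum to $R$. Given $F_{h-1}$, the number of choices for the pivots of level $h$ is at most
\[\binom{|F_{h-1}|}{r_h}\le m^{r_h}\Big(1+\frac1m\Big)^{|F_{h-1}|}\le m^{r_h}\eu^{r_{h-1}}.\]
The sizes are $r_h$ positive integers with sum $|F_h|\le mr_h$, so there are at most $\binom{|F_h|}{r_h}\le(\eu m)^{r_h}$ choices for them. Multiplying over $h$ and using $r_0\le N$ gives the lemma.
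\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lll}]
We view an execution as a sequence of \emph{operations}. An operation is either a local step, labeled by its index $j$, or a piece. Its \emph{scope} is the set it resamples, and $|o|$ denotes the size of the scope of $o$. The \emph{depth} of an operation is one more than the largest depth of an earlier operation whose scope meets its own, and is $1$ if there is none. Let $L_d$ be the set of operations of depth $d$; their scopes are disjoint. We call $H=(L_1,L_2,\dots)$ the \emph{history} of the execution.

\paragraph{The probability of a history.}
Draw in advance an infinite list of independent Bernoulli$(p)$ bits for each element. The first bit not yet discarded says whether the element is in $X$, and an operation discards that bit for each element of its scope. The operations containing a given element occur in order of increasing depth. Thus $H$ determines the positions of the bits discarded by each operation, and these sets of positions are disjoint.

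Let $H$ have $R$ pieces. For $H$ to occur, the bits discarded by each local step $j$ must satisfy $B_j$. Moreover, the pieces discard at most $mR$ bits by \eqref{eq:volume}, and at least $\ell R$ of these must be ones, because a matroid step with $\rho$ pieces discards the $|A_h|>\ell\rho$ ones of $A_h$. The choice of $\ell$ gives $(\ell-pm)^2/(\ell+pm)\ge4\ln(1/\lambda)$. By Fact~\ref{fact:chernoff} and independence,
\begin{equation}\label{eq:prob}
\Pr[\text{some execution has history }H]\le\lambda^{4R}\prod_{\text{local steps }j\text{ of }H}p_j.
\end{equation}

\paragraph{Summing over the histories of one layout.}
Put $z(o)=2p_j\exp(2\lambda|U_j|)$ if $o$ is a local step $j$, and $z(o)=\lambda$ if $o$ is a piece. Let $\omega(o)=z(o)\exp(-2\lambda|o|)$, and let $\omega(H)$ be the product of $\omega(o)$ over the operations of $H$. We claim that for each layout,
\begin{equation}\label{eq:kraft}
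\sum_{H\text{ with this layout}}\omega(H)\le\exp(2\lambda N).
\end{equation}

Fix the layout and an initial segment $L_1,\dots,L_d$. Let $Z$ be the union of the scopes in $L_d$, with $Z=W$ if $d=0$. Every operation of depth $d+1$ contains some $e\in Z$. It is either a local step $j$ with $e\in U_j$, or the piece of lowest level that contains $e$ and does not appear in $L_1,\dots,L_d$. By \eqref{eq:lll}, the set $\mathcal C$ of these candidates satisfies $\sum_{o\in\mathcal C}z(o)\le2\lambda|Z|$.

Weigh each completion of $L_1,\dots,L_d$ to a history by the product of $\omega$ over the added operations. We show by induction on $u$ that the completions with at most $u$ added layers have total weight at most $\exp(2\lambda|Z|)$. For $u=0$ the weight is at most $1$. For $u\ge1$, we sum over the next layer $L$, where $L=\emptyset$ stands for adding nothing. The induction hypothesis bounds the total by
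\[\sum_{L\subseteq\mathcal C}\ \prod_{o\in L}\omega(o)\exp(2\lambda|o|)=\prod_{o\in\mathcal C}(1+z(o))\le\exp(2\lambda|Z|).\]
Taking $d=0$ and $u\to\infty$ proves \eqref{eq:kraft}.

\paragraph{Summing over layouts.}
By \eqref{eq:volume} and $\lambda m\le1$, we have $\omega(H)\ge(\lambda/\eu^2)^R\prod_j(2p_j)$, where the product is over the local steps of $H$. An execution with $s$ steps has at least $s$ operations. For its history, the right side of \eqref{eq:prob} is therefore at most $2^{-s}(2\eu^2\lambda^3)^R\omega(H)$. By \eqref{eq:kraft} and Lemma~\ref{lem:layouts}, the probability that any execution with $s$ steps exists is at most
\begin{equation}\label{eq:final}
2^{-s}\eu^{2\lambda N}\cdot\eu^N\sum_{R\ge0}(4\eu^4m^2\lambda^3)^R\le2\eu^{2N}2^{-s},
\end{equation}
since $4\eu^4m^2\lambda^3\le4\eu^4\lambda<1/2$. When no step applies, $X$ avoids all the events, and it is a union of $\ell$ independent sets by Fact~\ref{fact:edmonds}.
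\end{proof}

\section{The Robust Problem}\label{sec:offline}

In this section, we prove Theorem~\ref{thm:main} and a lower bound on $\ell$.

\subsection{From Submodular Objectives to Local Events}

We need three lemmas, whose proofs are in the Appendix. The first provides a fractional solution in the form of a multiset $W$ of elements of $V$. We treat $W$ as a ground set in which copies of the same element are parallel, and we evaluate a function on a set of copies by evaluating it on the underlying elements. This preserves monotonicity and submodularity.

\begin{lemma}\label{lem:fractional}
Let $g_1,\dots,g_k:2^V\to[0,1]$ be monotone submodular. Let $t\ge1$ be an integer, $\delta=\eu^{-t}$ and $0<q\le\delta/n$. In time $\mathrm{poly}(n,k,1/q)$ and with high probability, one can either correctly report that no $O\in\I$ has $g_i(O)=1$ for all $i$, or find a $(t/q)$-sparse multiset $W$ with $\EE[g_i(W_q)]\ge1-3\delta$ for all $i$.
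\end{lemma}

The second lemma bounds the sum of the singleton values of a function, at a small loss in its expected value.

\begin{lemma}\label{lem:minorant}
Let $g:2^W\to[0,1]$ be monotone submodular with $g(\emptyset)=0$, and let $q,\delta\in(0,1]$. In polynomial time and with high probability, one can construct a value oracle for a monotone submodular function $\hat g$ such that $0\le\hat g\le g$,
\[\EE[\hat g(W_q)]\ge\EE[g(W_q)]-\delta\qquad\text{and}\qquad q\sum_{e\in W}\hat g(e)\le\frac2\delta.\]
\end{lemma}

The third lemma extends Theorem~\ref{thm:lll} to functions that depend on arbitrarily many elements but have bounded total sensitivity.

\begin{lemma}\label{lem:lipschitz}
Let $Q\ge100$, $1\le\Gamma\le\eu^Q$ and $0<p\le1$, and let $W$ be $m$-sparse with $m\le Q$. For $i\in[K]$, let $\phi_i:2^W\to\RR$ be $c_i$-Lipschitz and let $\tau_i\in\RR$. Assume that for all $i$ and $e$,
\[c_i(W)\le Q,\qquad\sum_{i'\in[K]}c_{i'e}\le\Gamma,\qquad\Pr[\phi_i(W_p)<\tau_i]\le\frac1{\Gamma Q^{15}}.\]
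Then some $X\subseteq W$ satisfies $\phi_i(X)\ge\tau_i-1/Q$ for all $i$ and is a union of
\[\big\lceil pm+8\sqrt{pm\ln Q}+32\ln Q\big\rceil\]
independent sets. If the $\phi_i$ can be estimated efficiently to any inverse polynomial accuracy, then $X$ can be found with high probability in time $\mathrm{poly}(|W|,K,Q)$.
\end{lemma}

\subsection{Bi-criteria Algorithm and Analysis}

Given a guess $\gamma>0$ for $\OPT$, define
\[g_i=\min\{1,f_i/\gamma\},\qquad D=\max\Big\{1,\max_{e\in V}\sum_{i\in[k]}g_i(e)\Big\},\qquad b=\ln\frac{20}\epsilon,\]
\[t=\big\lceil b^{2/3}(\ln D)^{1/3}+2b\big\rceil+t_0,\qquad\delta=\eu^{-t},\]
where the integer $t_0$ is a sufficiently large absolute constant. Note that $\ln D\le t^3\le1/\delta$.

The multiset from Lemma~\ref{lem:fractional} has a sparsity parameter that depends on $n$. Algorithm~\ref{alg:main} removes this dependence by halving the multiset repeatedly, and then rounds what is left.

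\begin{algorithm}[ht]
\caption{Bi-criteria Algorithm for a Guess $\gamma$}\label{alg:main}
\begin{algorithmic}[1]
\Require $\gamma$, $\epsilon$, functions $f_1,\dots,f_k$ and matroid $\M$.
\Ensure a set $S$, or the report that $\gamma>\OPT$.
\State Set $q\gets\delta^8/n$. Obtain $W$ from Lemma~\ref{lem:fractional}, or report that $\gamma>\OPT$ and stop.
\State For each $i$, obtain $\hat g_i$ from Lemma~\ref{lem:minorant} and set $w_{ie}\gets\hat g_i(e)$ for $e\in W$.
\While{$q\le\delta^8$}
\State Replace $W$ by the subset given by Lemma~\ref{lem:halving}, and set $q\gets2q$.
\EndWhile
\State Set $J\gets\lceil(\ln D+150t)/(t-b)\rceil$.
\State Obtain $S$ from Lemma~\ref{lem:lipschitz} with $\phi_i=\hat g_i$, $\tau_i=1-\epsilon/4$, $p=Jq$, $\Gamma=D$ and $Q=\delta^{-10}$.
\end{algorithmic}
\end{algorithm}

By submodularity, $\hat g_i$ is $w_i$-Lipschitz. Since $\hat g_i\le g_i$, we also have $w_{ie}\le1$ and $\sum_iw_{ie}\le D$. Call $W$ a \emph{$(q,\eta)$-pool} if it is $((t+\eta)/q)$-sparse and, for all $i\in[k]$,
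\[\EE[\hat g_i(W_q)]\ge1-4\delta-\eta\qquad\text{and}\qquad q\cdot w_i(W)\le\frac2\delta+\eta.\]

\begin{lemma}\label{lem:halving}
Let $q\le\delta^8$ and $0\le\eta\le1$. Given a $(q,\eta)$-pool $W$, one can find a $(2q,\eta+2q^{1/4})$-pool contained in $W$, with high probability and in time $\mathrm{poly}(|W|,k,1/q)$.
\end{lemma}

\begin{proof}
By the choice of $t_0$, we may assume that $q$ is smaller than any given absolute constant. We apply Lemma~\ref{lem:lipschitz} with $p=1/2$, $Q=q^{-2}$, $\Gamma=D$ and $m=(t+\eta)/q\le Q$ to the $2k$ functions
\[X\mapsto\EE[\hat g_i(X_{2q})]\qquad\text{and}\qquad X\mapsto-2q\cdot w_i(X).\]
The first can be estimated by sampling. Both are $c_i$-Lipschitz for $c_i=2qw_i$, and $c_i(W)\le6/\delta\le Q$. For each element, the $2k$ Lipschitz constants sum to at most $4qD\le\Gamma$.

For $X=W_{1/2}$, the means of the two functions are $\EE[\hat g_i(W_q)]$ and $-qw_i(W)$. We use the thresholds $1-4\delta-\eta-q^{1/4}$ and $-2/\delta-\eta-q^{1/4}$, which lie at least $q^{1/4}$ below the means. We have $\sum_ec_{ie}^2\le12q/\delta$ and $\ln D\le1/\delta\le q^{-1/8}$. By Fact~\ref{fact:mcd}, each function falls below its threshold with probability at most
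\[\exp\big(-\delta q^{-1/2}/6\big)\le\exp\big(-q^{-3/8}/6\big)\le\exp\big(-q^{-1/8}\big)\,q^{30}\le\frac1{\Gamma Q^{15}}.\]

Lemma~\ref{lem:lipschitz} loses a further $1/Q\le q^{1/4}$, so its output satisfies the two inequalities required of the new pool. The output is a union of $\ell'$ independent sets, and is therefore $\ell'$-sparse. Since $t\le\ln(1/q)$,
\[2q\ell'\le t+\eta+O\big(\sqrt q\,\ln(1/q)\big)\le t+\eta+2q^{1/4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose Algorithm~\ref{alg:main} does not stop in line 1. By Lemmas~\ref{lem:fractional} and~\ref{lem:minorant}, $W$ is a $(q,0)$-pool after line 2. The increases of $\eta$ in the loop form a geometric sequence with sum at most $2\delta^2/(1-2^{-1/4})\le\delta$. When the loop ends, we thus have $\delta^8<q\le2\delta^8$, the set $W$ is $m$-sparse for $m=(t+1)/q$, and
\[\EE[\hat g_i(W_q)]\ge1-5\delta,\qquad w_i(W)\le3\delta^{-9}.\]

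We check the hypotheses of Lemma~\ref{lem:lipschitz} in line 6, with $c_i=w_i$. The quantities $m$, $w_i(W)$ and $\ln D$ are all at most $Q=\delta^{-10}$. Since $t-b\ge t/2$, we have $J\le2t^2+301$, and so $p=Jq\le1$. Markov's inequality applied to $1-\hat g_i$ gives
\[\Pr[\hat g_i(W_q)<1-\epsilon/4]\le\frac{20\delta}\epsilon=\eu^{-(t-b)}.\]
The set $W_p$ can be coupled so that it contains $J$ independent copies of $W_q$. By monotonicity,
\[\Pr[\hat g_i(W_p)<1-\epsilon/4]\le\eu^{-J(t-b)}\le\frac1{D\eu^{150t}}=\frac1{\Gamma Q^{15}}.\]
The lemma therefore returns $S$ with $g_i(S)\ge\hat g_i(S)\ge1-\epsilon/4-1/Q\ge1-\epsilon/2$. That is, $f_i(S)\ge(1-\epsilon/2)\gamma$ for all $i$.

Next we bound the number of independent sets. Write $a=\ln D$. Then
\[pm=J(t+1)\le\Big(1+\frac{b+1}{t-b}\Big)(a+150t)+t+1=a+O\Big(\frac{ab}t+t\Big).\]
Using $\ln Q=10t$ and $t=\Theta(a^{1/3}b^{2/3}+b)$, we obtain
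\begin{equation}\label{eq:ell}
\ell\le pm+O\big(\sqrt{pm\,t}+t\big)\le a+O\Big(\frac{ab}t+\sqrt{at}+t\Big)=a+O\big(a^{2/3}b^{1/3}+b\big).
\end{equation}
Replacing copies by their underlying elements keeps these sets independent.

It remains to choose $\gamma$. As in \citet{torrico}, consider the values $nf_i(e)(1-\epsilon/2)^j$ with $f_i(e)>0$ and $0\le j\le\lceil(2/\epsilon)\ln n\rceil$. By monotonicity and submodularity, $f_i(e)\le\OPT\le nf_i(e)$ for some $i$ and $e$. Hence one of these values lies in $[(1-\epsilon/2)\OPT,\OPT]$, and Algorithm~\ref{alg:main} returns a set for it. We try the values in decreasing order and output the first set returned. Its guess satisfies $\gamma\ge(1-\epsilon/2)\OPT$, which gives \eqref{eq:goal}. It also gives $D\le2\Delta$, so \eqref{eq:ell} is the claimed bound.
\end{proof}

\paragraph{Running time analysis.}
Every guess has $D\le k$, so $t=O(\ln(2k/\epsilon))$ and $1/\delta$ is polynomial in $k/\epsilon$. Consequently $1/q$, $Q$ and $|W|\le tn^2\delta^{-8}$ are polynomially bounded throughout. There are $O(nk\epsilon^{-1}\ln(2n))$ guesses and $O(\ln(2n))$ halving steps. A union bound over the polynomially many randomized subroutines shows that all of them succeed with high probability.

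\subsection{Necessity of a logarithmic violation}\label{sec:hardness}

\citet{trevisan} proved that set cover with sets of size at most $B$ is NP-hard to approximate within $\ln B-O(\ln\ln B)$, for every sufficiently large constant $B$. This gives the following lower bound.

\begin{lemma}
There is an absolute constant $C$ with the following property. Fix an integer $D\ge1$ and $0<\epsilon<1$ with $D/\epsilon\ge C$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial time algorithm achieves \eqref{eq:goal} with $\ell\le\ln(D/\epsilon)-C\ln\ln(D/\epsilon)$ on all instances with $\Delta\le D$.
\end{lemma}

\begin{proof}
Let $u=\lceil1/\epsilon\rceil-1$, so that $1/(2\epsilon)\le u<1/\epsilon$. Take $u$ disjoint copies of a set cover instance with sets of size at most $B=Du$, and split the resulting universe into groups of $u$ points. Let $V$ be the family of sets, and let $f_i(S)$ be the fraction of group $i$ covered by $S$. Let $\M$ be the uniform matroid whose rank is the size of a minimum cover; the reduction tries every rank.

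Then $\OPT=1$ and $\Delta\le B/u=D$. Since $\epsilon<1/u$, a set satisfying \eqref{eq:goal} covers every point. It is thus a cover of at most $\ell$ times the minimum size, and so is its restriction to one of the copies.
\end{proof}

\section{Extensions}\label{sec:extensions}

\citet{torrico} also treat a knapsack constraint and intersections of matroids, with violations that grow with $\ln k$. We remove the dependence on $k$ in both cases. In each, $\OPT$ and $\Delta$ refer to the sets that satisfy all the constraints.

\subsection{Knapsack constraints}

Suppose that feasible sets are independent in $\M$ and satisfy $a_j(S)\le1$ for a given list of vectors $a_j\in[0,1]^V$. Let $\Delta'=\max\{\Delta,\max_e\sum_ja_{je}\}$.

\begin{corollary}
There is a polynomial time algorithm that, with high probability, returns a set $S$ that satisfies \eqref{eq:goal}, is a union of $O(\ln(2\Delta'/\epsilon))$ independent sets, and has $a_j(S)=O(\ln(2\Delta'/\epsilon))$ for all $j$.
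\end{corollary}

\begin{proof}
Increase $D$ by $\max_e\sum_ja_{je}$. Add the constraints $\langle a_j,z\rangle\le1$ to the linear programs in the proof of Lemma~\ref{lem:fractional}, so that initially $qa_j(W)\le t$. In Lemma~\ref{lem:halving}, include the functions $-2qa_j(X)$ with thresholds $-t-\eta-q^{1/4}$. Since $t\le2/\delta$, they obey the same estimates as $-2qw_i(X)$. Thus $qa_j(W)\le t+1$ after the loop.

In line 6, include the functions $-a_j(X)$ with thresholds $-2pm-3\ln(\Gamma Q^{15})$. We have $a_j(W)\le m\le Q$ and $\EE[a_j(W_p)]\le pm$, so Fact~\ref{fact:chernoff} gives the required probability bound. Finally, $pm$ and $\ln(\Gamma Q^{15})$ are both $O(\ln(2\Delta'/\epsilon))$.
\end{proof}

\subsection{Multiple matroid constraints}

Suppose that feasible sets are independent in each of $\kappa\ge2$ matroids. \citet{ampsz} show that a set which is a union of $\ell$ independent sets in each matroid can be partitioned in polynomial time into $\kappa(\kappa-1)\ell$ common independent sets.

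\begin{corollary}
There is a polynomial time algorithm that, with high probability, returns a set that satisfies \eqref{eq:goal} and is a union of $\ell=O(\ln(\kappa\Delta/\epsilon))$ independent sets in each matroid. It is therefore a union of $\kappa(\kappa-1)\ell$ feasible sets.
\end{corollary}

\begin{proof}
In Algorithm~\ref{alg:resample}, keep one chain of flats for each matroid, and assume $\lambda\le1/(\kappa m)$. Pieces of different matroids discard different bits, so \eqref{eq:prob} still holds. If we set $z(o)=\lambda/\kappa$ for every piece, then \eqref{eq:kraft} also holds. Applying Lemma~\ref{lem:layouts} to each matroid turns \eqref{eq:final} into
\[2^{-s}\eu^{2\lambda N}\Big(\eu^N\sum_{R\ge0}(4\eu^4\kappa m^2\lambda^3)^R\Big)^\kappa\le2^\kappa\eu^{(\kappa+1)N}2^{-s}.\]
So Theorem~\ref{thm:lll} holds for all the matroids at once, with this bound on the number of steps.

Now run the algorithm of Theorem~\ref{thm:main} with $\epsilon/\kappa$ in place of $\epsilon$, solving the linear programs of Lemma~\ref{lem:fractional} over the intersection of the matroid polytopes. Every use of Lemma~\ref{lem:lipschitz} then has $\kappa\le1/\delta\le Q$. The value $\lambda=Q^{-8}$ in its proof is therefore at most $1/(\kappa m)$.
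\end{proof}

\appendix
\section{Remaining Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
We run the multi-objective continuous greedy algorithm of \citet{cvz} for time $t$. For $y\in\RR_+^V$, let $R(y)$ contain each $e$ independently with probability $1-\exp(-y_e)$, and let $G_i(y)=\EE[g_i(R(y))]$. Then $\partial_eG_i(y)=\EE[g_i(R(y)+e)-g_i(R(y))]$, and all second partial derivatives of $G_i$ lie in $[-1,0]$. By monotonicity and submodularity, for every set $O$,
\[G_i(y)+\langle\nabla G_i(y),\mathbf 1_O\rangle\ge g_i(O).\]

Start from $y=0$ and make $t/h$ steps of length $h=1/\lceil n^2/\delta\rceil$. In each step, estimate $G_i(y)$ and $\nabla G_i(y)$ by sampling, so that $G_i(y)+\langle\nabla G_i(y),z\rangle$ is known within $\delta/4$ for all $z\in[0,1]^V$. Use linear programming to find $z$ in the matroid polytope for which all $k$ estimates are at least $1-\delta/4$. If there is no such $z$, then no $O\in\I$ has $g_i(O)=1$ for all $i$, and we report this. Otherwise move to $y+hz$. Taylor's theorem gives
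\[G_i(y+hz)\ge G_i(y)+h\big(1-\tfrac\delta2-G_i(y)\big)-\tfrac12h^2n^2\ge G_i(y)+h\big(1-\delta-G_i(y)\big).\]
At the end, $G_i(y)\ge1-\delta-(1-h)^{t/h}\ge1-2\delta$, and $y(A)\le t\cdot r(A)$ for all $A\subseteq V$.

Let $W$ contain $\lfloor y_e/q\rfloor$ copies of each $e$. Then $W$ is $(t/q)$-sparse. The set $W_q$ contains a copy of $e$ with probability $1-(1-q)^{\lfloor y_e/q\rfloor}\ge1-\exp(-y_e)-q$. Hence $\EE[g_i(W_q)]\ge G_i(y)-nq\ge1-3\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minorant}]
For $X\subseteq W$ and $e\in W$, define
\[\varphi_e(X)=\int_0^1\EE\big[g_{(X\setminus\{e\})_s}(e)\big]\,ds.\]
For $e\in X$ this is the Shapley value of $e$, that is, its expected marginal value when the elements of $X$ arrive at independent uniform times. In any order, the marginal values sum to $g(X)$, and by submodularity those of a subset $Y$ sum to at most $g(Y)$. Hence
\begin{equation}\label{eq:shapley}
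\sum_{e\in X}\varphi_e(X)=g(X)\qquad\text{and}\qquad\sum_{e\in Y}\varphi_e(X)\le g(Y)\quad\text{for }Y\subseteq X.
\end{equation}
Let $\mu_e=\EE[\varphi_e(W_q)]$. Since $\varphi_e(X)$ does not depend on whether $e\in X$, we have $q\sum_e\mu_e=\EE[g(W_q)]\le1$.

We claim that
\begin{equation}\label{eq:moment}
\EE[\varphi_e(W_q)^2]\le4\mu_e^2.
\end{equation}
Let $W'=W\setminus\{e\}$ and $\alpha(u)=\EE[g_{W'_u}(e)]\ge0$, so that $\mu_e=\int_0^1\alpha(qs)\,ds$. Draw $X=W'_q$ and, given $X$, draw $A=X_s$ and $A'=X_{s'}$ independently. The left side of \eqref{eq:moment} is the integral of $\EE[g_A(e)g_{A'}(e)]$ over $s,s'\in[0,1]$.

Draw $C=W'_{1/2}$ independently of everything else. By submodularity,
\[g_A(e)\,g_{A'}(e)\le g_{A\cap C}(e)\,g_{A'\setminus C}(e).\]
Given $C$, the two factors on the right are independent, because they depend on disjoint sets of elements. The conditional expectation of the first is nonincreasing in $C$, and that of the second is nondecreasing in $C$. Such functions of a product measure are nonpositively correlated \citep{harris}. Thus $\EE[g_A(e)g_{A'}(e)]\le\alpha(qs/2)\,\alpha(qs'/2)$. Since $\int_0^1\alpha(qs/2)\,ds=2\int_0^{1/2}\alpha(qs)\,ds\le2\mu_e$, the claim follows.

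By sampling, compute $\tilde\mu_e$ with $\mu_e<\tilde\mu_e\le\mu_e+1/|W|$. Put $v_e=\tilde\mu_e/\delta$ and
\[\hat g(X)=\min_{Y\subseteq X}\{g(Y)+v(X\setminus Y)\}.\]
This convolution of $g$ with a nonnegative modular function is monotone and submodular \citep{lovasz}, and it can be evaluated by submodular minimization. We have $0\le\hat g\le g$ and $q\sum_e\hat g(e)\le q\,v(W)\le2/\delta$.

By \eqref{eq:shapley},
\[\hat g(X)\ge\sum_{e\in X}\min\{\varphi_e(X),v_e\}=g(X)-\sum_{e\in X}\max\{\varphi_e(X)-v_e,0\}.\]
Using $\max\{x-v,0\}\le x^2/(4v)$ and \eqref{eq:moment}, we conclude that
\[\EE[g(W_q)]-\EE[\hat g(W_q)]\le q\sum_e\frac{\mu_e^2}{v_e}\le\delta q\sum_e\mu_e\le\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
We expose the elements in decreasing order of their Lipschitz constants, with one bad event for each scale. Let $\lambda=Q^{-8}$ and $j^*=\lceil\log_2|W|\rceil$. For $i\in[K]$ and $0\le j\le j^*$, put
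\[\theta_j=2^{-j}Q^{-6},\qquad U_{ij}=\{e\in W:c_{ie}\ge\theta_j\},\]
\[Y_{ij}(X)=\EE\big[\phi_i\big((X\cap U_{ij})\cup(W\setminus U_{ij})_p\big)\big].\]
The bad events are
\[B_{i0}:\ Y_{i0}<\tau_i-Q^{-2},\qquad\qquad B_{ij}:\ Y_{ij}<Y_{i,j-1}-d_{ij}\quad(j\ge1),\]
where $d_{ij}=\theta_j\big(Q^{-3}|U_{ij}|+2Q^3(Q+j)\big)$. The event $B_{ij}$ depends only on $X\cap U_{ij}$. Let $p_{ij}$ be its probability when $X=W_p$.

\paragraph{The first scale.}
The squared Lipschitz constants outside $U_{i0}$ sum to at most $\theta_0Q=Q^{-5}$. By Fact~\ref{fact:mcd}, conditionally on $X\cap U_{i0}$, we have $\phi_i(X)<Y_{i0}+Q^{-2}$ with probability at least $1-\eu^{-2Q}\ge1/2$. Hence
\[p_{i0}\le2\Pr[\phi_i(W_p)<\tau_i]\le\frac2{\Gamma Q^{15}}.\]
Also $|U_{i0}|\le Q/\theta_0=Q^7$, so $\exp(2\lambda|U_{i0}|)\le2$.

\paragraph{The other scales.}
Let $j\ge1$ and $U_{ij}\neq\emptyset$, and condition on $X\cap U_{i,j-1}$. Then $Y_{ij}$ has mean $Y_{i,j-1}$ and depends on at most $|U_{ij}|$ further elements, each with Lipschitz constant below $2\theta_j$. Fact~\ref{fact:mcd} and the inequality $(x+y)^2\ge x^2+2xy$ give
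\[p_{ij}\le\exp\Big(-\frac{d_{ij}^2}{2\theta_j^2|U_{ij}|}\Big)\le\exp\Big(-\frac{|U_{ij}|}{2Q^6}-2(Q+j)\Big).\]
Thus $p_{ij}\exp(2\lambda|U_{ij}|)\le\eu^{-2(Q+j)}$.

\paragraph{Applying Theorem~\ref{thm:lll}.}
Events with $U_{ij}=\emptyset$ never hold, and we drop them. For $j\ge1$ this is because $Y_{ij}=Y_{i,j-1}$, and for $j=0$ because the event is deterministic and $p_{i0}<1$. An element lies in $U_{ij}$ for at most $\Gamma/\theta_j=2^j\Gamma Q^6$ indices $i$. Since $\Gamma\le\eu^Q$ and $Q\ge100$, the left side of \eqref{eq:lll} is at most
\[4Q^{-9}+\Gamma Q^6\eu^{-2Q}\sum_{j\ge1}(2/\eu^2)^j\le4Q^{-9}+Q^6\eu^{-Q}\le\frac\lambda2.\]
Theorem~\ref{thm:lll} gives a set $X$ that avoids all the events. As $\ln(1/\lambda)=8\ln Q$, it is a union of the stated number of independent sets.

The elements outside $U_{ij^*}$ change $\phi_i$ by at most $|W|\theta_{j^*}\le Q^{-6}$. Moreover,
\[\sum_j\theta_j|U_{ij}|=\sum_{e\in W}\ \sum_{j:\,\theta_j\le c_{ie}}\theta_j\le2c_i(W)\le2Q,\]
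so $\sum_{j\ge1}d_{ij}\le2Q^{-2}+2Q^{-3}(Q+2)\le5Q^{-2}$. Telescoping over the scales yields
\[\phi_i(X)\ge Y_{ij^*}(X)-Q^{-6}\ge\tau_i-7Q^{-2}.\]

\paragraph{Implementation.}
The values of $\phi_i$ lie in an interval of length $Q$. We can therefore estimate every $Y_{ij}(X)$ within $\sigma=Q^{-2}/(4(j^*+1))$ by sampling. We make a local step only when the estimates satisfy the inequality defining $B_{ij}$ with a margin greater than $2\sigma$. We stop when there is no such event and no matroid step.

While the estimates are accurate, every step is valid, so the bound on the number of steps in Theorem~\ref{thm:lll} applies. At termination, each of the $j^*+1$ inequalities used in the telescoping sum fails by at most $4\sigma$. Hence $\phi_i(X)\ge\tau_i-8Q^{-2}\ge\tau_i-1/Q$.
\end{proof}

\end{document}
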